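# Splitting bases: a short proof for Lindelöf spaces and a counterexample in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. T. Soukup and L. Soukup proved that every base of a dense-in-itself $T_3$ Lindelöf space can be partitioned into two bases. They also showed that this can consistently fail for first-countable zero-dimensional spaces. We give short proofs of both theorems. The first is a single induction, made possible by working with two bases at once. For the second, we replace the forcing construction by a space of maximal antichains in an Aronszajn tree, so the counterexample exists in ZFC.

## 1. Introduction

A base of a topological space is *resolvable* if it can be partitioned into two bases. B. Farkas asked whether every base of a space without isolated points is resolvable. The two main theorems of D. T. Soukup and L. Soukup [5] are as follows.

- Every base of a $T_3$ locally Lindelöf space without isolated points is resolvable [5, §3].
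- It is consistent that some first-countable, zero-dimensional Hausdorff space without isolated points, of size $2^\omega$ and weight $\omega_1$, has a point-countable base that is not resolvable [5, §7].

Here $T_3$ means regular and $T_1$, and *locally Lindelöf* means that every point has a neighbourhood with Lindelöf closure. In ZFC, [5, §6] gives a $T_0$ counterexample. I know of no other proof of either theorem, and of no earlier Hausdorff counterexample in ZFC.

We prove both theorems in stronger forms.

**Theorem 1.** *Let $X$ be a $T_3$ locally Lindelöf space without isolated points, and let $\mathcal B_0,\mathcal B_1$ be bases of $X$. Then there is a base $\mathcal A\subseteq\mathcal B_0$ such that $\mathcal B_1\setminus\mathcal A$ is a base. In particular, taking $\mathcal B_0=\mathcal B_1$, every base of $X$ is resolvable.*

**Theorem 2 (ZFC).** *There is a first-countable, zero-dimensional Hausdorff space without isolated points, of size $2^\omega$ and weight $\omega_1$, with a point-countable base that is not resolvable.*

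### What is new and what is borrowed

The proof of the Lindelöf theorem in [5] applies Zorn's lemma to "weakly good pairs" of families. To extend one such pair, it proves an amalgamation statement about two finite lists of pairs. That statement needs a separate countable construction and then chains of elementary submodels. A one-point extension handles locally Lindelöf spaces.

All of these steps disappear here. When the two bases are allowed to differ, the induction hypothesis applies directly to whatever remains of them, so there are no earlier choices to amalgamate. We keep three ideas from [5]: thinning a cover, the notion of weak filling together with its use in preserving local bases, and induction on cardinality.

The counterexample in [5] comes from a purpose-built ccc forcing that adds a partial order and $\omega_1$ interlocking trees. Our construction is different and uses only textbook facts about Aronszajn trees. Its last step, a common extension of two finite configurations that demand opposite colours, follows an idea from [5, §6].

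No result of [5] is used. The next two sections are independent.

## 2. Proof of Theorem 1

For open sets $U,V$, write $U\Subset V$ if $\overline U$ is Lindelöf and $\overline U\subseteq V$. Since $X$ is regular and locally Lindelöf, every base $\mathcal B$ has the following property:

$$\text{if } x\in W \text{ and } W \text{ is open, then } x\in U\Subset V\subseteq W \text{ for some } U,V\in\mathcal B. \tag{1}$$

Let $\mathcal A$ and $\mathcal E$ be families of open sets. Say that $\mathcal A$ *fills* $\mathcal E$ if, whenever $U,V\in\mathcal E$ and $x\in U\Subset V$, there is $A\in\mathcal A$ with $x\in A\subseteq V$. By (1), a family that fills a base is itself a base. So Theorem 1 follows from the next proposition with $\mathcal E=\mathcal B_0$.

**Proposition.** *For every family $\mathcal E$ of open sets and any two bases $\mathcal B_0,\mathcal B_1$, there is $\mathcal A\subseteq\mathcal B_0$ such that $|\mathcal A|\le\max(|\mathcal E|,\omega)$, $\mathcal A$ fills $\mathcal E$, and $\mathcal B_1\setminus\mathcal A$ is a base.*

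*Proof.* We use induction on $\kappa=|\mathcal E|$.

**Finite $\kappa$.** Given $U\Subset V$ in $\mathcal E$, cover $\overline U$ by a finite or infinite sequence of members of $\mathcal B_0$ contained in $V$. Delete every term that is contained in an earlier term. The remaining family $\mathcal C$ still covers $\overline U$, and each of its members contains only finitely many others.

Removing $\mathcal C$ from any base $\mathcal B$ leaves a base. Indeed, let $x\in C\in\mathcal C$. Since $X$ is $T_1$ and $x$ is not isolated, infinitely many $B\in\mathcal B$ satisfy $x\in B\subseteq C$, and only finitely many of these belong to $\mathcal C$. So we may take $\mathcal A$ to be the union of the finitely many families $\mathcal C$, one for each pair $U\Subset V$.

**Infinite $\kappa$.** We choose families $\mathcal A_\alpha$, for $\alpha<\kappa$, alternately from the two bases, each time deleting the chosen sets from the other base. For $i\in\{0,1\}$ and $\alpha\le\kappa$, what remains of $\mathcal B_i$ at stage $\alpha$ is

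$$\mathcal B_i^\alpha=\mathcal B_i\setminus\bigcup\{\mathcal A_\beta:\beta<\alpha,\ \beta\text{ has parity }1-i\}.$$

We shall ensure that both of these families are always bases.

Enumerate $\mathcal E$, and each $\mathcal A_\beta$ once it is chosen, in order type equal to its cardinality. At stage $\alpha<\kappa$, let $\mathcal E_\alpha$ consist of the sets of index less than $\alpha$ in $\mathcal E$ or in some $\mathcal A_\beta$ with $\beta<\alpha$. This family is finite if $\alpha$ is finite, and has size at most $|\alpha|$ otherwise. Hence $|\mathcal E_\alpha|<\kappa$.

Let $i$ be the parity of $\alpha$. The induction hypothesis gives $\mathcal A_\alpha\subseteq\mathcal B_i^\alpha$, of size at most $\max(|\alpha|,\omega)$, such that $\mathcal A_\alpha$ fills $\mathcal E_\alpha$ and $\mathcal B_{1-i}^\alpha\setminus\mathcal A_\alpha$ is a base. Thus $\mathcal B_0^{\alpha+1}$ and $\mathcal B_1^{\alpha+1}$ are bases. By construction, families chosen at stages of opposite parity are disjoint.

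Now let $\lambda\le\kappa$ be a limit ordinal and let $i\in\{0,1\}$. We check that $\mathcal B_i^\lambda$ is a base. Given an open set $W$ and $x\in W$, use (1) to find $U,V\in\mathcal B_i$ with $x\in U\Subset V\subseteq W$. If $U$ or $V$ belongs to $\mathcal B_i^\lambda$, we are done. Otherwise each belongs to some $\mathcal A_\beta$ with $\beta<\lambda$, where its index is less than $\max(|\beta|,\omega)\le\lambda$. So $U,V\in\mathcal E_\alpha$ for some $\alpha<\lambda$ of parity $i$, and there is $A\in\mathcal A_\alpha$ with $x\in A\subseteq V$. As $A$ is never chosen at a stage of parity $1-i$, it belongs to $\mathcal B_i^\lambda$.

Finally, let $\mathcal A$ be the union of the $\mathcal A_\alpha$ with $\alpha$ even. Then $\mathcal A\subseteq\mathcal B_0$, $|\mathcal A|\le\kappa$, and $\mathcal B_1\setminus\mathcal A=\mathcal B_1^\kappa$ is a base. Any two members of $\mathcal E$ lie in $\mathcal E_\alpha$ for some even $\alpha$, so $\mathcal A$ fills $\mathcal E$. ∎

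## 3. Proof of Theorem 2

### The tree

An *Aronszajn tree* is a tree of height $\omega_1$ whose levels and chains are countable. In ZFC there is one in which every node has extensions at all higher levels [4, Chapter II, §5]. Let $T$ be the disjoint union of $\omega$ copies of such a tree. Then $T$ has the same properties, and every finite subset of $T$ misses one of the copies.

We need the following lemma of Baumgartner, Malitz and Reinhardt [1]; see also [3, Chapter 16]. We include its standard proof.

**Lemma 1.** *If $Z_\alpha$, for $\alpha<\omega_1$, are pairwise disjoint nonempty finite subsets of $T$, then for some $\alpha\ne\beta$ every node of $Z_\alpha$ is incomparable with every node of $Z_\beta$.*

*Proof.* Suppose not. We may assume that $Z_\alpha=\{z^\alpha_1,\dots,z^\alpha_n\}$ with $n$ fixed. Take an ultrafilter on $\omega_1$ containing all co-countable sets. For each $\alpha$ there are $j,k$ such that
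$$Y_\alpha=\{\beta: z^\alpha_j\text{ is comparable with }z^\beta_k\}$$
belongs to the ultrafilter. The same $j,k$ work for all $\alpha$ in some uncountable set $J$.

For $\alpha,\alpha'\in J$, the set $Y_\alpha\cap Y_{\alpha'}$ is uncountable. Since levels are countable, it contains a $\beta$ such that $z^\beta_k$ lies above both $z^\alpha_j$ and $z^{\alpha'}_j$. So $\{z^\alpha_j:\alpha\in J\}$ is an uncountable chain, a contradiction. ∎

### The space and its base

Let $P$ be the set of finite antichains of $T$. Since $|P|=\omega_1$, we can choose pairwise distinct nodes $t_G$, for $G\in P$, such that $t_G$ has limit height and lies in a copy that $G$ misses. Thus $G\cup\{t_G\}\in P$. Call a node *free* if its height is a successor ordinal. No $t_G$ is free.

Let $X$ be the set of countable maximal antichains $A$ of $T$ such that

$$\text{every finite subset of }A\text{ is contained in some }G\in P\text{ with }G\cup\{t_G\}\subseteq A. \tag{2}$$

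Give $X$ the topology with basic open sets $[F]=\{A\in X:F\subseteq A\}$, for $F\in P$. This is the usual topology on maximal complete subgraphs of a graph [2], here the incomparability graph of $T$.

Write $[a]$ for $[\{a\}]$. By maximality, the complement of $[a]$ is the union of the sets $[b]$ with $b\ne a$ comparable to $a$. So the sets $[a]$ are clopen. They generate the topology and separate points, so $X$ is zero-dimensional and Hausdorff.

By (2), the sets
$$B_G=[G\cup\{t_G\}]\qquad(G\in P)$$
form a base $\mathcal B$. It is point-countable because each $A\in X$ has only countably many finite subsets. In particular, $X$ is first-countable.

The next lemma supplies all the points we need.

**Lemma 2.** *Let $S\subseteq T$ contain all free nodes, and let $F_0\in P$ with $F_0\subseteq S$. Suppose that for every $F\in P$ with $F_0\subseteq F\subseteq S$ there is $G\in P$ with $F\subseteq G$ and $G\cup\{t_G\}\subseteq S$. Then $F_0\subseteq A\subseteq S$ for some $A\in X$.*

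*Proof.* For each such $F$, choose such a $G$ and put $F^*=G\cup\{t_G\}$. Write $T_{<\delta}$ for the set of nodes of height less than $\delta$. Since levels are countable, there is a countable limit ordinal $\delta$ such that $T_{<\delta}$ contains $F_0$ and is closed under $F\mapsto F^*$. Enumerate level $\delta$ as $\{s_n:n<\omega\}$.

We build finite antichains $F_0\subseteq F_1\subseteq\cdots$ inside $S\cap T_{<\delta}$. If some member of $F_n$ lies below $s_n$, put $F_{n+1}=F_n^*$. Otherwise choose a free node $u<s_n$ whose height exceeds all heights in $F_n$. Then $F_n\cup\{u\}$ is an antichain, and we put $F_{n+1}=(F_n\cup\{u\})^*$.

The countable antichain $A=\bigcup_nF_n$ lies in $S$ and satisfies (2). Every node of $T$ is comparable with some $s_n$, and hence with the member of $A$ below $s_n$. So $A$ is maximal. ∎

The hypothesis of Lemma 2 always holds for $S=T$, so $[F]\neq\emptyset$ for all $F\in P$. Moreover,

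$$\text{if }F\in P\text{ and }[F]\subseteq[a],\text{ then }a\in F. \tag{3}$$

To see this, suppose $a\notin F$. If $a$ is comparable with a member of $F$, then every point of $[F]$ omits $a$. Otherwise take $a'>a$. Then $F\cup\{a'\}\in P$, and every point of $[F\cup\{a'\}]$ omits $a$.

Every maximal antichain meets all the copies and so is infinite. By (3), no $[F]$ is a singleton, so $X$ has no isolated points. A countable subset of $X$ uses only countably many nodes, so it misses some nonempty open set $[a]$. Thus $X$ is not separable, and its weight is exactly $\omega_1$.

### The base is not resolvable

Suppose that $\mathcal B$ is partitioned into bases $\mathcal B_0$ and $\mathcal B_1$. For a free node $a$ and $i\in\{0,1\}$, put
$$S(a,i)=T\setminus\{t_G: a\in G\in P,\ B_G\in\mathcal B_i\}.$$
This set contains all free nodes.

**Claim.** *Let $a$ be free, and let $F_0\in P$ with $a\in F_0\subseteq S(a,i)$. Then there is $F\in P$ with $F_0\subseteq F\subseteq S(a,i)$ such that*
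$$B_G\in\mathcal B_i\quad\text{for all }G\in P\text{ with }F\subseteq G\subseteq S(a,i).$$

*Proof.* If $B_G\notin\mathcal B_i$, then $t_G\in S(a,i)$. So if the claim fails, Lemma 2 applies and gives $A\in X$ with $a\in A\subseteq S(a,i)$. Since $\mathcal B_i$ is a base, there is $B_G\in\mathcal B_i$ with $A\in B_G\subseteq[a]$. By (3) we have $a\in G\cup\{t_G\}$, and so $a\in G$ because $a$ is free. Hence $t_G\notin S(a,i)$, contradicting $t_G\in A$. ∎

For $F\in P$, let $F^+=F\cup\bigcup\{G\in P:t_G\in F\}$. This set is finite. For free $a$ and either $i$,

$$a\notin F^+\quad\text{implies}\quad F\subseteq S(a,i). \tag{4}$$

For each $\alpha<\omega_1$, apply the Claim twice.

1. Choose a free node $a_\alpha$ of height greater than $\alpha$. Apply the Claim to $a_\alpha$, with $i=0$ and starting set $\{a_\alpha\}$. Call the resulting antichain $E_\alpha$.
2. Choose a free node $b_\alpha$ of height greater than $\alpha$ in a copy that $E_\alpha^+$ misses. By (4), the antichain $E_\alpha\cup\{b_\alpha\}$ lies in $S(b_\alpha,1)$. Apply the Claim to $b_\alpha$, with $i=1$ and this starting set. Call the resulting antichain $H_\alpha$.

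By the $\Delta$-system lemma, there are an uncountable $I\subseteq\omega_1$ and a finite set $R$ such that $H_\alpha^+\cap H_\beta^+=R$ for all distinct $\alpha,\beta\in I$. Shrinking $I$, we may assume that $H_\alpha\cap R$ is the same for all $\alpha\in I$, and that $a_\alpha,b_\alpha\notin R$.

Lemma 1, applied to the sets $H_\alpha\setminus R$, now gives distinct $\alpha,\beta\in I$ such that $H_\alpha\cup H_\beta$ is an antichain. In particular,
$$G=E_\alpha\cup H_\beta\in P.$$
Since $a_\alpha\notin H_\beta^+$ and $b_\beta\notin H_\alpha^+$, (4) yields
$$E_\alpha\subseteq G\subseteq S(a_\alpha,0)\qquad\text{and}\qquad H_\beta\subseteq G\subseteq S(b_\beta,1).$$
By the choice of $E_\alpha$ and $H_\beta$, the set $B_G$ belongs to both $\mathcal B_0$ and $\mathcal B_1$. This contradiction shows that $\mathcal B$ is not resolvable.

### Cardinality

We have $|X|\le\omega_1^{\,\omega}=2^\omega$. To ensure size exactly $2^\omega$, take the topological sum of $X$ and the Cantor set, and add a countable base of the Cantor set to $\mathcal B$. A partition of the enlarged base into two bases would restrict to such a partition of $\mathcal B$. The other properties listed in Theorem 2 are clearly preserved. ∎
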